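# Full Completeness for Dependent Games by Inspection

Claude

*Autonomous unpublished manuscript*

## Abstract

The central completeness theorem of Vákár's thesis *In Search of Effectful Dependent Types* concerns a games model of dependent type theory. It asserts that every strategy at a type built from finite inductive families by $1$, $\Sigma$ and $\Pi$ is the denotation of a unique term. We give a short proof for families whose index types contain no $\Pi$. It types the Böhm tree of a strategy by structural induction, using Opponents that inspect all their arguments. The same induction handles a larger class of identity types.

The thesis does not restrict index types, so our theorem falls short of the one printed there. We show that some restriction is necessary, as **the printed statement is false**: one family indexed by a function type yields an undefinable strategy.

> *Trust, but verify.* (Russian proverb)

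## 1 Introduction

A model of a type theory is fully complete when all its elements are denotations of terms. Game semantics provides such models for simple types, because a strategy can be read as the normal form of a program. For dependent types, one must also show that this normal form type checks. The model of Abramsky, Jagadeesan and Vákár [1, 2, 3] enforces typing by a rule on plays. Its completeness theorem [2, Theorem 4.5.5, Corollary 4.5.6 and Theorem 4.5.7] says that obeying this rule suffices.

The difficulty is that a play reveals only the part of an argument that the function being called looks at. A strategy might pass an ill-typed argument to a function that ignores it. We therefore replace each function in the environment by an **inspector**, which returns the same results but first examines its arguments exhaustively. This works provided that types cannot tell a function from its inspector. Our results are the following.

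- Full and faithful completeness holds at all types built from families and $\mathsf{Id}$-types whose index types are $\Pi$-free. Arbitrary index types are allowed in strictly positive positions (Theorem 4.4).
- It fails at an $\mathsf{Id}$-free type with one function-indexed family (Theorem 5.1). It also fails for one negative $\mathsf{Id}$-type between functions, which answers the question in [2, Remark 4.5.8].

The argument in [2] decomposes strategies inside the dependent model, by an analysis of nested plays. It then needs a norm for termination and a separate theorem for $\mathsf{Id}$-types. Here, a strategy is turned into a finite tree once, at simple types, and one induction on that tree supplies the typing.

Section 2 recalls the syntax and the model. Section 3 describes the model in terms of runs. Section 4 proves completeness, and section 5 gives the counterexample.

**Remark 1.1 (Related Publications).** The closest work is the proof in [2, §4.5], to whose definitions and numbering we refer throughout. Two devices come from there: recording the outcome of a case distinction by $\mathsf{Id}$-hypotheses, and typing leaves with $\mathsf{Ty\text{-}Ext}$. We rely on the soundness of the model and on none of the completeness lemmas of [2]. The correspondence between strategies and trees is due to [4]; see also [5]. Inspectors adapt Henkin's definition of finite functionals by tabulation [6], and they resemble higher-order contract monitors [7]. Blot and Laird [8] and Yamada [9] give different games models of dependent types.

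## 2 Preliminaries

### 2.1 Syntax

We write $\mathsf{DTT}$ for the call-by-name theory of [2, §2.1], with $1$-, $\Sigma$-, $\Pi$- and $\mathsf{Id}$-types and finite inductive families. A family $F$ over a closed type $A$ is specified by closed terms $a_1,\dots,a_n:A$ and distinct constructors $b_{ij}:F(a_i)$. We call $F(e)$ and $\mathsf{Id}_A(e,e')$ **ground types**, with **index type** $A$ and **index terms** $e,e'$.

The **erasure** $(-)^T$ lands in a simple type theory $\mathsf{STT}$. It sends $\Sigma$ to $\times$, $\Pi$ to $\Rightarrow$, $F(e)$ to the finite type of all $b_{ij}$, and $\mathsf{Id}$-types to $\{\mathsf{refl}\}$. Ground eliminators become $\mathsf{case}$. The equations of $\mathsf{STT}$ are the $\beta$-laws, the $\eta$-laws for $1,\times,\Rightarrow$, the law $\mathsf{case}(x,(b)_b)=x$, and the commutations of $\mathsf{case}$ with pairing, $\lambda$ and $\mathsf{case}$. Terms of the same dependent type are judgementally equal when their erasures are equal.

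We shall use two rules in particular.

- **Elimination** (rule $E'$ of [2]). Given $\Gamma\vdash h:F(e)$, a type $G$ in $\Gamma$, and branches
$$\Gamma,\ p:\mathsf{Id}_A(a_i,e),\ q:\mathsf{Id}_{F(e)}(\mathsf{subst}(p,b_{ij}),h)\ \vdash\ c_{ij}:G,$$
there is a term of type $G$ in $\Gamma$ with erasure $\mathsf{case}(h^T,(c_{ij}^T[\mathsf{refl}/p,\mathsf{refl}/q])_{ij})$.
- **$\mathsf{Ty\text{-}Ext}$.** If types $B,B'$ in $\Gamma$ have the same erasure, and $\vdash B[\vec t\,]=B'[\vec t\,]$ for all closed $\vec t:\Gamma$, then $\vdash\Pi_\Gamma B=\Pi_\Gamma B'$.

In [2], $\mathsf{Ty\text{-}Ext}$ is shown to be sound over contexts all of whose points (section 2.3) are definable. We admit it over those only. To keep derivability inductive, let its premise list one closed tuple for each point.

**Definition 2.1 (Tame Types).** A ground type is **tame** if its index type is built from ground types by $1$ and $\Sigma$ alone. A type is tame if it is built from tame ground types by $1$, $\Sigma$ and $\Pi$. A context is tame if all its types are.

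A type is **prime** if it has the form $\Pi_{y_1:B_1}\cdots\Pi_{y_k:B_k}G$, abbreviated $\Pi_{\vec B}G$, with each $B_j$ prime and $G$ ground. Its **order** is $0$ if $k=0$, and otherwise one more than the largest order of a $B_j$. Currying and the isomorphism $\Pi_x\Sigma_y C\cong\Sigma_f\Pi_xC[fx/y]$ turn every type into an iterated $\Sigma$ of prime types. These isomorphisms are definable, and the model identifies their two sides [2, §4.3]. We therefore take contexts to be lists of prime types.

### 2.2 Simply Typed Game Semantics

We use deterministic, history-free, well-bracketed strategies on AJM games, and consider plays up to renumbering of threads. A finite type denotes a flat game, with one question and the constructors as answers. In $A_1\Rightarrow\cdots\Rightarrow A_k\Rightarrow G$, Player may open any number of **threads** in each $A_j$. A thread is a play of $A_j$ with the rôles reversed. Player wins an infinite play just when some infinite thread in an $A_j$ is lost by the Player of $A_j$. A strategy is **winning** if it is total and wins all its infinite plays. Terms of $\mathsf{STT}$ denote winning strategies.

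**Böhm trees** are the ground terms generated by
$$N::=b\ \mid\ \mathsf{case}(x\,N_1\cdots N_k,\ (N_b)_b),$$
where $x$ is fully applied and each $N_j$ is $\lambda\vec u.N'$ for a Böhm tree $N'$.

We need the following result of [4, §3]. *Strategies on a prime simple type correspond bijectively to Böhm trees that may be infinite and may have undefined leaves. A finite tree denotes the corresponding strategy. Each path traces a play, in which Player opens a thread of $x$ and Opponent either answers $b$ or opens the $j$-th argument.* It is stated there for the flat game of natural numbers, of which our flat games are retracts.

**Proposition 2.2 (Simple Types).** *The interpretation is a bijection from closed terms of $\mathsf{STT}$, up to equality, to winning strategies. At prime types, both correspond to finite Böhm trees.*

*Proof.* The tree of a winning strategy has no undefined leaves, and it is finitely branching. If it were infinite, König's lemma would give an infinite path. In the resulting play, each thread opened by Player contains at most one thread opened by Opponent. Player loses any such infinite play, by induction on the type. Indeed, each infinite thread has a single subthread, which is infinite and which Player loses by induction, so Opponent wins that thread. Hence the tree is finite.

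Every term is provably equal to a tuple of abstracted Böhm trees. Variables expand by $\eta$. Trees are closed under $\mathsf{case}$, by grafting at the leaves. They are closed under substitution, by induction on the type of the variable and then on the tree (hereditary substitution [10]). Distinct trees denote distinct strategies. ∎

We identify closed simple terms with their strategies. Write $\sigma\sim\sigma'$ if $\sigma$ and $\sigma'$ have the same value in the ordinary interpretation of $\mathsf{STT}$ in finite sets. This is a congruence with finitely many classes at each type. On products of finite types it is equality.

### 2.3 Dependent Games

A closed prime type denotes a subgame of the game of its erasure. A **point** of the type is a winning strategy on the larger game that is never the first to leave the subgame. (In [2], this is a winning strategy on the $\mathsf O$-saturation.) A point of a context $x_1:B_1,\dots,x_n:B_n$ is a tuple $\gamma$ in which each $\gamma_i$ is a point of $B_i(\gamma_{<i})$. The subgames are as follows.

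- The answers of $F(e)$ at $\gamma$, its **fibre**, are the $b_{ij}$ for which $e(\gamma)$ and $a_i$ are the same strategy.
- The fibre of $\mathsf{Id}_A(e,e')$ is $\{\mathsf{refl}\}$ if $e(\gamma)=e'(\gamma)$, and is empty otherwise.
- A **unary witness** for a play $s$ in $\Pi_BC$ is a point $\tau$ of $B$ such that each thread of $s$ in $B$ follows $\tau$ and is a play of $B$, while the rest of $s$ is a play of $C(\tau)$. The play $s$ belongs to $\Pi_BC$ if every prefix ending in an O-move has a unary witness and every P-move preserves all unary witnesses.

Two conventions of [2] are made explicit here. "Follows $\tau$" is the condition written $\overline s\subseteq\tau$ there: all even-length prefixes of threads lie in $\tau$. Also, $\tau$ ranges over points, as in the soundness proof of [2]; $C(\tau)$ is only defined when $\tau$ is winning on the whole underlying game.

By the **instance** $B(\gamma)$ of a prime type we mean its subgame together with its structure. For a ground type, this is the fibre. For $\Pi_{y:C}B'$, it is the instance $C(\gamma)$ and the function $\tau\mapsto B'(\gamma,\tau)$ on its points.

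**Soundness** [2, §§4.2–4.4 and Theorem 4.5.1] says that a term $\Gamma\vdash M:B$ denotes the strategy $M^T$, that this is a point of $\Pi_\Gamma B$, and that substitution is interpreted by composition. By Proposition 2.2, terms of the same type with the same denotation are judgementally equal. Thus the interpretation is **faithful** at all types, and only definability remains.

## 3 Runs and Witnesses

Fix an instance $T=\Pi_{\vec B}G$. A point $\tau$ of $\vec B$ **witnesses** a non-empty play $s$ of the underlying game if

- each thread of $s$ in $B_j$ follows $\tau_j$ and is a play of $B_j(\tau_{<j})$, and
- the answer to the initial question, if present, lies in $G(\tau)$.

**Lemma 3.1 (Witnesses).** *A play belongs to $T$ iff every prefix ending in an O-move has a witness and every P-move preserves all witnesses.*

*Proof.* We induct on the length of $\vec B$, the empty case being clear. Write $T=\Pi_{B_1}C$.

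Suppose that all P-moves of $s$ preserve witnesses. We claim that $\tau_1$ is a unary witness of $s$ iff it extends to a witness. If it is a unary witness, then $s{\restriction}C$ is a play of $C(\tau_1)$, so it has a witness by induction. If $\tau_1$ extends to a witness, then $s{\restriction}C$ has a witness in $C(\tau_1)$. Its P-moves preserve such witnesses, since prefixing $\tau_1$ turns them into witnesses in $T$. So $s{\restriction}C$ is a play of $C(\tau_1)$, by induction.

Now proceed along a play. By the claim, the two conditions on O-moves agree, and a P-move that preserves witnesses preserves unary ones. Conversely, let a P-move preserve unary witnesses, and let $\tau$ witness the play before it. Then $\tau_1$ remains a unary witness. If the move is in $C$, it is therefore legal in $C(\tau_1)$, and it preserves $\tau_{>1}$ by induction. ∎

For winning strategies $\sigma$ and $\rho=(\rho_1,\dots,\rho_k)$, the **run** $\sigma\|\rho$ is the play of $\sigma$ in which Opponent follows $\rho$. It is finite and ends with the answer $\sigma(\rho)$.

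**Lemma 3.2 (Runs).** *Let $\sigma$ be a winning strategy on the game underlying $T$.*

1. *If $\tau$ is a point of $\vec B$ and $\sigma\|\tau$ is a play of $T$, then $\tau$ witnesses it.*
2. *$\sigma$ is a point of $T$ iff every point $\tau$ of $\vec B$ witnesses $\sigma\|\tau$. In that case, all these runs are plays of $T$.*

*Proof.* The O-moves of $\sigma\|\tau$ preserve the witness $\tau$, because $\tau_j$ is never the first to leave $B_j(\tau_{<j})$. So do P-moves that stay in $T$, by Lemma 3.1. This proves 1.

Let $\sigma$ be a point. While $\tau$ is a witness, Opponent's moves stay in $T$. Hence so do the replies of $\sigma$, and $\tau$ remains a witness. Conversely, suppose that all these runs are witnessed, and let $sab\in\sigma$ with $sa$ in $T$. For each witness $\tau$ of $sa$, the play $sab$ is a prefix of $\sigma\|\tau$, so $\tau$ witnesses it. Thus $sab$ is in $T$. ∎

For a ground simple term $m$ over $\Gamma^T$, write $m\|\gamma$ for $(\lambda\vec x.m)\|\gamma$. Call $m$ **safe** at a point $\gamma$ if each thread of this run in $x_i$ is a play of $B_i(\gamma_{<i})$. By Lemma 3.2, $\lambda\vec x.m$ is a point of $\Pi_\Gamma G$ iff, at every point $\gamma$, the term $m$ is safe and $m(\gamma)\in G(\gamma)$. In particular, well-typed ground terms are safe at all points.

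Composition is interaction followed by hiding, and variables are copycats. This gives three rules for finding threads.

- **(R1)** The threads of $\mathsf{case}(m,(n_b)_b)\|\gamma$ are those of $m\|\gamma$ and those of $n_{m(\gamma)}\|\gamma$.
- **(R2)** For closed $u$, the run $m[u/y]\|\gamma$ is $m\|(\gamma,u)$ with the threads in $y$ deleted.
- **(R3)** The run $(x\,N_1\cdots N_k)\|\gamma$ has the **head thread** $\gamma_x\|\rho$, where $\rho_j=N_j(\gamma)$. If $N_j=\lambda\vec u.N'$ and the head thread has $\rho_j\|u$ as a thread, then the threads in $\Gamma$ of $N'\|(\gamma,u)$ also occur in the run. If the $N_j$ are closed, the head thread is the only one.

## 4 Full Completeness

The proof has three steps:

1. the current instance of a tame type can be computed safely from the environment;
2. each point can therefore be replaced by an equivalent one that inspects its arguments;
3. a Böhm tree that gives correct answers and is safe against inspectors can be typed.

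**Lemma 4.1 (Computing Instances).** *Let $B$ be a tame prime type in context $\Gamma$.*

1. *If $\gamma\sim\gamma'$ are points of $\Gamma$, then $B(\gamma)=B(\gamma')$.*
2. *There is a ground simple term $d_B$, safe at every point $\gamma$, whose answer $d_B(\gamma)$ determines $B(\gamma)$.*

*Proof.* We induct on $B$. The term $d_B$ evaluates finitely many ground terms, each chosen according to the earlier answers. It returns the list of answers, as a constructor of a suitable finite type.

If $B$ is ground, its index terms are tuples of well-typed ground terms. Their values determine the fibre and are invariant under $\sim$. Let $d_B$ evaluate them.

If $B=\Pi_{y:C}B'$, then 1 is immediate by induction. For 2, first evaluate $d_C$, and stop if the answer arises at no point. Otherwise the answer determines $C(\gamma)$. Evaluate $d_{B'}[u/y]$ for one $u$ from each $\sim$-class of points of that instance. This is safe by (R1) and (R2), and it determines $B(\gamma)$ by 1 for $B'$. ∎

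Given sets $R(T)$ of points for instances $T$, write $R(\vec C)$ for the set of tuples $u$ with $u_i\in R(C_i(u_{<i}))$. If each $R(T)$ meets every $\sim$-class of points and $\vec C$ is tame, then $R(\vec C)$ does too, by Lemma 4.1.1.

**Lemma 4.2 (Inspectors).** *Each instance $T=\Pi_{\vec B}G$ of a tame prime type has a finite set $R(T)$ of points, meeting every $\sim$-class of points, with the following property.*

*Let $\tau\in R(T)$, and let $\rho$ be a tuple of winning strategies such that $\tau\|\rho$ is a play of $T$. Suppose that $\rho_{<j}$ is a point, and write $B_j(\rho_{<j})=\Pi_{\vec C}H$. Then, for every $u\in R(\vec C)$, the run $\rho_j\|u$ is a thread of $\tau\|\rho$ and is witnessed by $u$.*

*Proof.* We induct on the order. Present $T$ as the instance of a tame type at some point. Substituting that point into the terms of Lemma 4.1 gives terms $d_j$ in $y_1,\dots,y_{j-1}$ which are safe at points and determine the instance of $B_j$.

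Choose one point $\sigma$ from each $\sim$-class, and put into $R(T)$ the following program in $\vec y$.

> For $j=1,\dots,k$: evaluate $d_j$. If its answer determines an instance $\Pi_{\vec C}H$ of $B_j$, evaluate $y_j\,u$ for every $u\in R(\vec C)$ and discard the answers. Finally, return $\sigma\,\vec y$.

Discarding means using a $\mathsf{case}$ with equal branches, so this program is $\sim$-equivalent to $\sigma$.

It is also a point. At any point of $\vec B$, the terms $d_j$ are safe. Each $y_j\,u$ is safe by (R3) and Lemma 3.2.2, since it runs a point against a point. The term $\sigma\,\vec y$ is safe and answers in $G$, since $\sigma$ is a point. Now apply (R1).

Next, let $\tau$ and $\rho$ be as in the statement. The answer $d_j(\rho_{<j})$ determines $B_j(\rho_{<j})$, so all the required threads $\rho_j\|u$ occur. By Lemma 3.1, the play $\tau\|\rho$ has some witness $\rho^*$. The threads of $d_j\|\rho_{<j}$ belong to this play, so they follow $\rho^*$. Hence $d_j(\rho^*_{<j})=d_j(\rho_{<j})$, and so $B_j(\rho^*_{<j})=B_j(\rho_{<j})$. As $\rho^*$ is a witness, each $\rho_j\|u$ is a play of this instance. By Lemma 3.2.1, $u$ witnesses it. ∎

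**Lemma 4.3 (Typing Böhm Trees).** *Assume that all points of closed tame prime types of order less than $n$ are definable. Let $\Gamma$ be a tame context whose types have order less than $n$, let $G$ be any ground type in $\Gamma$, and let $N$ be a Böhm tree of type $G^T$ over $\Gamma^T$. Suppose that*

*(a) $N(\gamma)\in G(\gamma)$ for every point $\gamma$ of $\Gamma$, and*

*(b) $N$ is safe at every $\gamma\in R(\Gamma)$.*

*Then there is a term $\Gamma\vdash M:G$ with $M^T=N$ in $\mathsf{STT}$.*

*Proof.* We induct on $N$, for all $\Gamma$ and $G$ at once.

**Leaves.** The points of $\Gamma$ are definable, one component at a time, so $\mathsf{Ty\text{-}Ext}$ is available. Let $N=b_{ij}$ and $G=F(e)$. Every closed $\vec t:\Gamma$ denotes a point, so (a) and faithfulness give $e[\vec t\,]=a_i$. Hence $\Pi_\Gamma F(e)=\Pi_\Gamma F(a_i)$, and we take $M=(\lambda\vec x.b_{ij})\,\vec x$. If $N=\mathsf{refl}$ and $G=\mathsf{Id}_A(e,e')$, argue in the same way with $\mathsf{Id}_A(e,e)$ and $\mathsf{refl}(e)$.

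**Arguments.** Let $N=\mathsf{case}(x\,N_1\cdots N_k,(N_b)_b)$, where $x:\Pi_{\vec B}H$. We construct, in order, terms $\Gamma\vdash M_j:B_j[M_{<j}]$ with erasures $N_j$. Write $B_j[M_{<j}]=\Pi_{\vec C}H'$ and $N_j=\lambda\vec u.N'$. The context $\Gamma,\vec C$ is tame, and its types have order less than $n$.

Take $(\gamma,u)\in R(\Gamma,\vec C)$ and put $\rho_i=N_i(\gamma)$. By soundness for $M_{<j}$, the tuple $\rho_{<j}$ is a point. By (b), the head thread $\gamma_x\|\rho$ is a play of the type of $x$. As $\gamma_x$ is an inspector, Lemma 4.2 shows that this head thread has $\rho_j\|u$ as a thread, witnessed by $u$.

By (R2), the run $N'\|(\gamma,u)$ therefore answers in $H'(\gamma,u)$ and has legal threads in $\vec C$. Its threads in $\Gamma$ occur in $N\|\gamma$ by (R1) and (R3), so they are legal too. Thus $N'$ satisfies (b), and it satisfies (a) on $R(\Gamma,\vec C)$. Every point is $\sim$-equivalent to a member of that set, and $H'$ is tame. So (a) holds at all points, by Lemma 4.1.1. Induction gives a term $M'$, and we put $M_j=\lambda\vec u.M'$.

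**Branches.** We now have a well-typed term $h=x\,M_1\cdots M_k$ of tame ground type. Suppose this type is $F(e)$. The context $\Gamma,p,q$ of the branch for $b_{ij}$ is tame, and $p$ and $q$ have order $0<n$. Each of its points has the form $(\gamma,\mathsf{refl},\mathsf{refl})$ with $h(\gamma)=b_{ij}$. By (R1), $N_{b_{ij}}$ inherits (a) and (b) from $N$ in this context. Induction types all the branches, and the elimination rule gives $M$.

If $h$ has an $\mathsf{Id}$-type, the only branch inherits (a) and (b) in $\Gamma$ itself. Type it by induction, and apply $\mathsf{Id}$-elimination with constant motive. ∎

**Theorem 4.4 (Full and Faithful Completeness).** *Let $\Gamma$ be a tame context, and let $A$ be a type in $\Gamma$ in which the domain of every $\Pi$ is tame. The interpretation is a bijection from terms $\Gamma\vdash M:A$, up to judgemental equality, to semantic terms of $[\![A]\!]$ over $[\![\Gamma]\!]$.*

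*Proof.* Injectivity was shown in section 2.3. A semantic term is a list of points of closed prime types $\Pi_\Delta G$ with $\Delta$ tame, where each type depends on the earlier entries. Defining the entries in turn, we need only treat one such point. We induct on the order $n$ of its type.

By Proposition 2.2, the point is $\lambda\vec x.N$ for a finite Böhm tree $N$. By Lemma 3.2, $N$ satisfies (a) and (b). The induction hypothesis supplies the assumption of Lemma 4.3, which gives the term. ∎

**Corollary 4.5.** *The interpretation is full and faithful on tame contexts. In particular, Theorem 4.5.5 and Corollary 4.5.6 of [2] hold for families with $\Pi$-free index types. Theorem 4.5.7 of [2], on the type $\Pi_{x:A}\mathsf{Id}_B(f,g)$, holds whenever $A$ is tame, with no condition on $B$.*

## 5 Failure of Completeness at Function Indices

Let $\mathbb B$ be the type with constructors $\mathsf{tt},\mathsf{ff}$. Let $J$ be the family over $\mathbb B$ with constructors $0:J(\mathsf{tt})$ and $1:J(\mathsf{ff})$, and put $D=J(\mathsf{tt})$. Thus $D$ has erasure $\{0,1\}$ and fibre $\{0\}$.

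Let $a=\lambda_{y:D}\mathsf{tt}$. Let $K$ be the family over $D\Rightarrow\mathbb B$ with the single constructor $\star:K(a)$. Consider the $\mathsf{Id}$-free type and the simple term
$$T=\Pi_{x:D\Rightarrow\mathbb B}\,\Pi_{z:K(x)}\,\mathbb B,\qquad \varphi=\lambda x\,z.\;x\,1.$$

**Theorem 5.1 (An Undefinable Strategy).** *The strategy $\varphi$ is a point of $T$, but no term of type $T$ denotes it.*

*Proof.* The context $x,z$ has just one point, $(a,\star)$. The run of $\varphi$ against it has one thread, in which $a$ answers $\mathsf{tt}$ at once. That thread is also $a\|0$, so it is a play of $D\Rightarrow\mathbb B$. By Lemma 3.2, $\varphi$ is a point.

For undefinability, we use a logical relation, in the style of [11]. Let $\mathcal P$ interpret $\mathsf{STT}$ in sets, with a new element $\bot$ added to each finite type, full function spaces, and $\mathsf{case}$ returning the pointwise $\bot$ on scrutinee $\bot$. This validates all equations of $\mathsf{STT}$.

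For each closed type $A$, we define a relation $\sigma\lhd_A d$ between winning strategies on $A^T$ and elements of $\mathcal P(A^T)$, by recursion on $A^T$.

- At $1$, it always holds.
- At a ground type, it holds if $d$ is the answer of $\sigma$ and lies in the fibre.
- At $\Pi_{y:B}C$, it holds if $\sigma([\![t]\!])\lhd_{C[t/y]}d(e)$ for all closed $t:B$ and all $e$ with $[\![t]\!]\lhd_Be$.
- At $\Sigma_{y:B}C$, we have $(\sigma,\sigma')\lhd(d,d')$ if $\sigma=[\![t]\!]\lhd_Bd$ for some closed $t:B$ and $\sigma'\lhd_{C[t/y]}d'$.

*The relation respects type equality.* First, $\lhd_{A[\vec t\,]}$ depends only on the denotations of $\vec t$, by induction on $A$. Here we use that tuples with the same denotation are judgementally equal, so the resulting domains have the same closed terms.

Next, a derivable equation $\Gamma\vdash A=A'$ gives equal relations at all closed substitutions, by induction on its derivation. The congruence rule for substitution is covered by the first observation. The rule $\mathsf{Ty\text{-}Ext}$ follows from that observation and the clause for $\Pi$, which quantifies only over closed terms. The remaining rules are immediate.

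*Terms respect the relation.* Let $\Gamma\vdash M:A$, and let a closed tuple $\vec t:\Gamma$ be related componentwise to $\eta$. We show, by induction on the derivation, that
$$[\![M[\vec t\,]]\!]\ \lhd_{A[\vec t\,]}\ \mathcal P(M^T)(\eta).$$
Conversion was dealt with above. The structural rules, the constructors and the rules for $1$, $\Sigma$ and $\Pi$ follow from the clauses.

In an elimination from $F(e)$, the scrutinee has the same value $b_{ij}$ in both models, and this value lies in the fibre. Both models therefore select the branch $c_{ij}$. Moreover, $e[\vec t\,]=a_i$ and the scrutinee equals $b_{ij}$ judgementally. So the type of that branch equals the required type, and its hypotheses $p,q$ can be instantiated by reflexivity. The induction hypothesis now applies.

In an $\mathsf{Id}$-elimination, the scrutinee is $\mathsf{refl}$ in both models, and its two endpoints are judgementally equal. Apply the induction hypothesis to the left endpoint and then to the branch.

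*Conclusion.* Suppose that $\vdash M:T$ denotes $\varphi$. By Proposition 2.2, $M^T=\lambda x\,z.\,x\,1$ in $\mathsf{STT}$. Define
$$\delta(0)=\mathsf{tt},\qquad\delta(1)=\delta(\bot)=\bot.$$
Only $0$ is related to anything at $D$, so $a\lhd_{D\Rightarrow\mathbb B}\delta$. Also $\star\lhd_{K(a)}\star$. It follows that
$$[\![M\,a\,\star]\!]\ \lhd_{\mathbb B}\ \mathcal P(M^T)(\delta)(\star)=\delta(1)=\bot.$$
This is impossible, as $\bot$ lies in no fibre. ∎

The argument does not need our restriction on $\mathsf{Ty\text{-}Ext}$. It applies equally to well-founded derivations that use the rule over arbitrary contexts.

**Remark 5.2.** Theorem 5.1 refutes Theorem 4.5.5 of [2] as printed. The gap is in the Decomposition Lemma [2, Lemma 4.5.2], where the arguments $g^j$ are typed. That proof extends a play of $g^j$ to a play of the whole strategy and assumes that the chosen environment is still compatible with it. This requires the function being called to query its argument. In our example it does not, and the hypothesis $z$ prevents us from replacing it by a function that does. For tame types, Lemma 4.2 provides such a replacement.

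**Remark 5.3 (Identity Types).** The proof of Theorem 5.1 also works with $\mathsf{Id}_{D\Rightarrow\mathbb B}(x,a)$ in place of $K(x)$ and $\mathsf{refl}$ in place of $\star$. So a single negative $\mathsf{Id}$-type can destroy full completeness. Alternatively, keep $K(x)$, change the result type to $\mathsf{Id}_{\mathbb B}(\mathsf{tt},\mathsf{tt})$, and use the body $\mathsf{case}(x\,1,(\mathsf{refl},\mathsf{refl}))$. This refutes Theorem 4.5.7 of [2] for unrestricted $A$.

## 6 Conclusions and Future Work

Full completeness of this model rests on Opponent's ability to examine an argument without changing any type. Tame types leave her that ability, and definability then reduces to an induction on Böhm trees. A family indexed by functions can remove it. We leave open whether a modified $\Pi$-game, allowing inspections that do not count towards the identity of a strategy, is fully complete at all types.
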